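\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}

\title{Strong rigidity for Busemann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the rigidity theorems of Mostow, Gromov and Leeb to singular spaces of nonpositive curvature in the sense of Busemann. Namely, if a cocompact lattice in a simple Lie group of rank at least $2$ acts geometrically on a proper, geodesically complete Busemann space, then that space is the associated symmetric space with an invariant Finsler metric. We also show that affine equivalence does not preserve Busemann convexity, which answers a question of Ivanov and Lytchak.
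\end{abstract}

\maketitle

\section{Introduction}

In 1973, Mostow \cite{M} proved that a closed locally symmetric space of higher rank is determined by its fundamental group. Gromov then showed that only one of the two manifolds being compared has to be locally symmetric; Eberlein \cite{Eb} treated the reducible case.

\begin{theorem}[Cf. \cite{BGS}]\label{gromov}
Let $M^*$ be a closed locally symmetric manifold of noncompact type whose universal cover is irreducible of rank at least $2$. A closed Riemannian manifold of nonpositive curvature with the same fundamental group is isometric to $M^*$ after rescaling.
\end{theorem}

Leeb removed the assumption that the second space is a manifold.

\begin{theorem}[Cf. \cite{Le}]\label{leeb}
Let $S$ be a symmetric space of noncompact type without de Rham factors of rank one. If a group acts geometrically on $S$ and on a proper, geodesically complete CAT$(0)$ space $X$, then $X$ is equivariantly isometric to $S$ after rescaling the factors.
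\end{theorem}

We want to prove such a theorem under Busemann's weaker notion of nonpositive curvature, which asks only that the distance between two geodesics be convex. The conclusion has to change. Let $\theta(p,q)$ be the distance on $S$ with values in the Weyl chamber. For a norm $N$ on a Cartan subspace, invariant under the Weyl group, put
$$d_N(p,q)=N(\theta(p,q)).$$
The invariant reversible Berwald metrics on $S$ have this form, and they are Busemann convex by \cite{KVK}. The problem is whether the spaces $(S,d_N)$ are the only ones.

For smooth Finsler metrics the answer is yes. Indeed, Ivanov and Lytchak \cite{IL} proved that a Busemann convex Finsler manifold has the same geodesics as a nonpositively curved Riemannian manifold, so Theorem \ref{leeb} applies. This reduction is not available for singular spaces: \cite{IL} contains a geodesically complete Busemann plane which is not affinely equivalent to any CAT$(0)$ space. Question 1 of that paper asks whether a Busemann space nevertheless has a CAT$(0)$ space naturally related to it. Superrigidity and splitting theorems for Busemann spaces are known for products of groups under further hypotheses \cite{GKM,Pi}, and the local structure of geodesically complete Busemann spaces was recently described by Fujioka and Gu \cite{FG1,FG2}. As far as we know, the rigidity problem was open for every simple group of higher rank, even when $X$ is a topological manifold. The proof of Theorem \ref{leeb} does not carry over, because there are no Alexandrov angles and parallel sets need not be metric products.

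Our starting point is Wu's proof of higher rank rigidity for Berwald spaces \cite{Wu}. There the angle between two rays is replaced by their rate of divergence, and convexity alone shows that this rate grows as the base point moves along one of the rays \cite[Lemma 3.8]{Wu}. The Finsler structure is then recovered from a single norm on a Weyl chamber. Neither step needs smoothness. We use the first to find a normed Weyl sector at every point and in every direction (Lemma \ref{sector}). The remaining difficulty, absent from \cite{Wu}, is that geodesics may branch. We exclude this by means of the mixing of singular flows (Proposition \ref{unique}), and obtain:

\begin{main}
Let $S$ be a symmetric space of noncompact type without de Rham factors of rank one, and let $X$ be a proper, geodesically complete Busemann space. Suppose that a group $\Gamma$ acts geometrically on both. Then there are a strictly convex, Weyl invariant norm $N$ and a $\Gamma$-equivariant isometry $\Phi:X\to(S,d_N)$. It maps the geodesics of $X$ onto the Riemannian geodesics of $S$, preserving affine parameters.
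\end{main}

Thus Question 1 of \cite{IL} has a positive answer for these spaces in the strongest form, that of affine equivalence.

\begin{corollary}\label{cor}
Let $S$ be as in the Main Theorem.
\begin{enumerate}
\item A proper, geodesically complete Busemann space which admits a geometric action and is quasi-isometric to $S$ is isometric to some $(S,d_N)$.
\item Let $M^*$ be a closed manifold covered by $S$. A closed topological manifold with a locally Busemann length metric and the same fundamental group is isometric to $M^*$ with a metric induced by some $d_N$.
\end{enumerate}
\end{corollary}

We do not treat factors of rank one, nor Euclidean buildings, which \cite{Le} also covers.

Question 2 of \cite{IL} goes in the opposite direction: must a geodesic space which is affinely equivalent to a Busemann space be a Busemann space? It is observed there that this holds if the given Busemann space is a smooth Finsler manifold. In general it fails.

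\begin{theorem}\label{example}
There is a compact space with two geodesic metrics $d_-$ and $d_+$, both inducing its topology and having the same affinely parametrized geodesics, such that $d_-$ is CAT$(0)$ and no point has a Busemann convex neighborhood for $d_+$.
\end{theorem}

This space is infinite dimensional, and we leave the finite dimensional case of Question 2 undecided.

Several ingredients of the Main Theorem are classical. The correspondence between flats follows Mostow, and the use of geodesic symmetries at infinity follows Gromov. Leeb already used extendability to produce flat sectors, and isometries of parallel sets to analyze branching. The contraction argument in Proposition \ref{unique} is a form of Mautner's phenomenon.

Section 2 collects the background on Busemann spaces and symmetric spaces. In Section 3 we construct the norm $N$, the sectors and the flats of $X$. The Main Theorem and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{example} in Section 5.

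\section{Preliminaries}

\subsection{Busemann spaces}

Geodesics are minimizing and have constant speed, possibly zero. Rays and lines are geodesics defined on $[0,\infty)$ and $\R$. A geodesic space is a \emph{Busemann space} if $t\mapsto d(c(t),c'(t))$ is convex for any two geodesics $c,c'$. It is \emph{geodesically complete} if every geodesic extends to a line. An action is \emph{geometric} if it is isometric, properly discontinuous and cocompact.

We use the following standard properties of a proper Busemann space \cite{Pa}. Geodesics between two points are unique, and local geodesics are geodesics. The distance to a convex set is a convex function. Two rays are \emph{asymptotic} if their distance is bounded, and the distance is then nonincreasing. Every ray is asymptotic to exactly one ray from a given point. Two lines at bounded distance are at constant distance. By uniqueness of geodesics, an isometric copy of a convex subset of a normed space is convex.

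\begin{theorem}[Cf. \cite{DL}]\label{torus}
If $\Gamma$ acts geometrically on a proper Busemann space $X$, then every subgroup $\Z^r\subset\Gamma$ acts by translations on some isometrically embedded $r$-dimensional normed space in $X$.
\end{theorem}

\subsection{Symmetric spaces}\label{symm}

From now on $S$, $X$ and $\Gamma$ are as in the Main Theorem. We give $S$ the metric defined by the Killing form. This does not change its geodesics, and $\Gamma$ still acts by isometries. Let $G$ be the identity component of the isometry group, and let $\Gamma_0\subset\Gamma$ be the subgroup of finite index which acts through $G$.

Fix $o\in S$, a Cartan subspace $\fa$ of dimension $r$, and a closed Weyl chamber $\fa^+$. Let $W$ be the Weyl group, with elements represented in the stabilizer of $o$. Let $\Delta$ be the compact space of Weyl chambers at infinity, and $\sigma_0\in\Delta$ the chamber of $\fa^+$. The (maximal) flats of $S$ are the images of the maps
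$$F_g:\fa\to S,\qquad F_g(a)=g\exp(a)\,o,\qquad g\in G.$$
If $go=p$, $g\sigma_0=\sigma$ and $a\in\fa^+$, we write $p+\sigma a=F_g(a)$. Every $q\in S$ equals $p+\sigma a$ for some $\sigma$ and a unique $a=\theta(p,q)$.

Let $H\subset\fa$ be an affine hyperplane on which some root is constant. The parallel set of $F_g(H)$ is a convex subset $H\times Y$, where $Y$ is a symmetric space of rank one. The flats containing $F_g(H)$ are the products of $H$ with the lines through one point of $Y$.

Let $\alpha$ be a simple root, and let $v\in\fa^+$ be annihilated by $\alpha$ and by no other simple root. Let $L\subset G$ be the centralizer of $v$. Then $\Pi=L\sigma_0$ is the set of chambers which share with $\sigma_0$ the face containing $v$. It is identified with the boundary of $Y$, and $\exp(\R v)$ fixes it pointwise. The root group $U=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})\subset L$ fixes $\sigma_0$ and is transitive on $\Pi\setminus\{\sigma_0\}$. For $1\neq n\in U$ and $\sigma\in\Pi$ we have $n^j\sigma\to\sigma_0$ as $j\to\infty$.

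\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(Cf. \cite[\S8]{M})} Call $g\in G$ \emph{periodic} if some subgroup $\Z^r\subset\Gamma$ acts on $F_g(\fa)$ as a lattice of translations. Periodic elements are dense in $G$.
\item \textup{(Cf. \cite{M,LS})} If the image of a quasi-isometric embedding $\R^r\to S$ is at finite Hausdorff distance from a flat, then this distance is bounded in terms of $S$ and the quasi-isometry constants.
\item \textup{(Cf. \cite{HM})} If $v\in\fa$ has nonzero component in every simple factor, then right translation by $\exp(tv)$ is mixing on $\Gamma_0\backslash G$.
\item \textup{(Cf. \cite[16.2]{M})} Every automorphism of the Tits building of $S$ which is continuous on $\Delta$ is induced by a unique isometry of $S$.
\end{enumerate}
\end{theorem}

The next lemma is a variant of Hyers' stability theorem \cite{Hy}.

\begin{lemma}\label{hyers}
Let $u:\fa\to\fa$ be bounded and $\delta\geq0$. Suppose that for every root $\alpha$,
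$$\alpha(a)=\alpha(a')\quad\Longrightarrow\quad|\alpha(u(a))-\alpha(u(a'))|\leq\delta .$$
Then $|\alpha(u(a)-u(0))|\leq13\delta$ for all $a\in\fa$ and all simple roots $\alpha$.
\end{lemma}

\begin{proof}
We may assume $u(0)=0$. Since no factor has rank one, there is a simple root $\beta\neq\alpha$ such that $\alpha+\beta$ is a root. Choose $e,e'\in\fa$ with $\alpha(e)=\beta(e')=1$ and $\alpha(e')=\beta(e)=0$. Put
$$\phi(t)=\alpha(u(te)),\qquad\psi(t)=\beta(u(te')),\qquad\chi(t)=(\alpha+\beta)(u(te)).$$
Comparing with the value of $u$ at $se+te'$ gives $|\chi(s+t)-\phi(s)-\psi(t)|\leq3\delta$. Hence $|\chi-\phi|\leq3\delta$, $|\chi-\psi|\leq3\delta$ and $|\chi(2t)-2\chi(t)|\leq9\delta$. As $\chi$ is bounded, $|\chi|\leq9\delta$. So $|\phi|\leq12\delta$, and $|\alpha(u(a))|\leq|\phi(\alpha(a))|+\delta\leq13\delta$.
\end{proof}

\section{Busemann spaces of higher rank}

Fix a quasi-isometry $f:S\to X$ for which $d(f(\gamma p),\gamma f(p))$ is bounded, uniformly in $p\in S$ and $\gamma\in\Gamma$. Let $\bar f$ be a quasi-inverse. Constants denoted by $C$, and bounds called uniform, depend only on these data. Although $f$ need not be continuous, estimates involving $f$ pass to limits after enlarging $C$.

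\subsection{The norm}

\begin{proposition}\label{track}
There is a $W$-invariant norm $N$ on $\fa$ such that for every $g\in G$ some isometric embedding $\iota:(\fa,N)\to X$ satisfies $d(\iota(a),f(F_g(a)))\leq C$ for all $a\in\fa$. In particular, $N$ is strictly convex and
\begin{equation}\label{rough}
|d(f(p),f(q))-d_N(p,q)|\leq C\qquad\text{for all } p,q\in S.
\end{equation}
\end{proposition}

\begin{proof}
First let $g$ be periodic. Theorem \ref{torus} gives a $\Z^r$-equivariant map $\iota_g:\fa\to X$ which is isometric for some norm $N_g$. By equivariance it is at finite distance from $f\circ F_g$, so
\begin{equation}\label{norm}
N_g(a)=\lim_{t\to\infty}\frac1t\,d\big(f(F_g(0)),f(F_g(ta))\big).
\end{equation}
Thus the norms $N_g$ are uniformly equivalent to the Euclidean norm, and Theorem \ref{known}(2) applies to $\bar f\circ\iota_g$ with uniform constants. Hence $\iota_g(\fa)$ and $f(F_g(\fa))$ are at uniformly bounded Hausdorff distance. By Theorem \ref{known}(1) and the Arzel\`a--Ascoli theorem, there is $C_1$ such that the image under $f$ of \emph{every} flat is within Hausdorff distance $C_1$ of a closed convex set. For periodic $g$ we take this set to be $\iota_g(\fa)$.

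Keep $g$ periodic and choose $u:\fa\to\fa$ with
$$d\big(\iota_g(a+u(a)),f(F_g(a))\big)\leq C_1.$$
Then $u$ is bounded, and $a\mapsto a+u(a)$ is a quasi-isometry with uniform constants. We show that the oscillation of $u$ is uniformly bounded.

Let $H$ be a level set of a root $\alpha$. Using two perpendicular lines in $Y$, choose a flat $F'\supset F_g(H)$ such that $d(F_g(a),F')=d(a,H)$ for all $a$. Let $E\subset X$ be the convex set associated with $F'$, and put
$$Z=\{c\in\fa:\ d(\iota_g(c),E)\leq2C_1\}.$$
This set is closed and convex, and it contains $H'=\{a+u(a):a\in H\}$. Conversely, if $c\in Z$ then $\iota_g(c)$ is within $C_1$ of some $f(F_g(a))$. That point is within $4C_1$ of $f(F')$, so $d(a,H)\leq C$. Hence $Z$ lies in a uniform neighborhood of $H'$.

In particular $Z$ is at finite Hausdorff distance from $H$, so by convexity it is a slab parallel to $H$. Since $H'$ is uniformly quasi-isometric to $\R^{r-1}$, a ball of radius $R\geq1$ in $Z$ is covered by $CR^{r-1}$ unit balls. A slab of width $2R$ contains an $r$-dimensional ball of radius $R$, so the width of $Z$ is at most $C$. Therefore $u$ satisfies the hypothesis of Lemma \ref{hyers} with a uniform $\delta$. It follows that $a\mapsto\iota_g(a+u(0))$ is within $C$ of $f\circ F_g$.

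Taking limits, we obtain for every $g\in G$ a norm $N_g$ satisfying \eqref{norm} and an isometric embedding of $(\fa,N_g)$ within $C$ of $f\circ F_g$. By \eqref{norm}, the restriction of $N_g$ to $\fa^+$ depends only on $\sigma=g\sigma_0$; call it $N_\sigma$. Let $w_0\in W$ be the longest element. If $\sigma'$ is opposite to $\sigma$, we may write $\sigma=g\sigma_0$ and $\sigma'=gw_0\sigma_0$. Then for $a\in\fa^+$,
$$N_{\sigma'}(a)=N_g(w_0a)=N_g(-w_0a)=N_\sigma(-w_0a).$$
Any two chambers have a common opposite, so $N_\sigma$ does not depend on $\sigma$. Since $N_g(wa)=N_{gw\sigma_0}(a)$ for $a\in\fa^+$, all the $N_g$ equal one $W$-invariant norm $N$. It is strictly convex because $X$ is uniquely geodesic. Finally, \eqref{rough} holds because any two points of $S$ lie in a flat.
\end{proof}

\subsection{Sphere at infinity}

Let $\sigma\in\Delta$ and $a\in\fa^+$. By Proposition \ref{track}, the curve $t\mapsto f(p+\sigma(ta))$ is within $C$ of a ray of speed $N(a)$, whose asymptote class does not depend on $p$. For $x\in X$ we denote the ray from $x$ in this class by $t\mapsto x+\sigma(ta)$. If two chambers $\sigma,\sigma'$ share a face containing $a$, then $x+\sigma a=x+\sigma'a$.

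\begin{lemma}\label{rays}
\begin{enumerate}
\item $d(x+\sigma a,y+\sigma a)\leq d(x,y)$.
\item $d(x+\sigma a,f(p+\sigma a))\leq d(x,f(p))+C$.
\item The map $(x,\sigma,a)\mapsto x+\sigma a$ is continuous and $\Gamma_0$-equivariant.
\item Every ray or line in $X$ is within $C$ of $f\circ c$ for a ray or line $c$ in $S$. In particular, every ray has the form $t\mapsto x+\sigma(ta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because the distance between asymptotic rays does not increase. If $(x_k,\sigma_k,a_k)\to(x,\sigma,a)$, then by (2) every limit of the corresponding rays starts at $x$ and is asymptotic to $t\mapsto x+\sigma(ta)$. This gives continuity, and equivariance is clear.

For (4), let $x,y\in X$ and write $\bar f(y)=p+\sigma a$ with $p=\bar f(x)$. By (2), $x+\sigma a$ is within $C$ of $y$. By convexity, the segment from $x$ to $y$ is within $C$ of $t\mapsto f(p+\sigma(ta))$, $0\leq t\leq1$. Apply this to longer and longer subsegments and pass to a limit.
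\end{proof}

We may therefore identify the spheres at infinity of $X$ and $S$, equivariantly for $\Gamma$.

\subsection{Flat sector lemma}

The monotonicity of $e(j)$ in the next proof is the metric form of \cite[Lemma 3.8]{Wu}.

\begin{lemma}\label{sector}
For all $x\in X$, $\sigma\in\Delta$ and $a,b\in\fa^+$,
$$d(x+\sigma a,x+\sigma b)=N(a-b)\qquad\text{and}\qquad(x+\sigma a)+\sigma b=x+\sigma(a+b).$$
\end{lemma}

\begin{proof}
By Lemma \ref{rays}(2) and \eqref{rough}, for all $y\in X$ and $n\geq1$,
\begin{equation}\label{far}
|d(y+\sigma(na),y+\sigma(nb))-nN(a-b)|\leq C.
\end{equation}
Extend the ray $t\mapsto x+\sigma(ta)$ to a line $\ell$. Then $\ell(j)+\sigma a=\ell(j+1)$ for all $j\in\Z$. Put
$$e(j)=d(\ell(j)+\sigma a,\ell(j)+\sigma b).$$
Convexity gives $ne(0)\leq d(x+\sigma(na),x+\sigma(nb))$, so $e(0)\leq N(a-b)$ by \eqref{far}.

Consider the points $y_i=\ell(j+i)+\sigma((n-i)b)$ for $0\leq i\leq n$. For $i<n$, the points $y_i$ and $y_{i+1}$ are obtained from $\ell(j+i)+\sigma b$ and $\ell(j+i)+\sigma a$ by adding $\sigma((n-i-1)b)$. So $d(y_i,y_{i+1})\leq e(j+i)$ by Lemma \ref{rays}(1), and
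\begin{equation}\label{chain}
d(\ell(j)+\sigma(na),\ell(j)+\sigma(nb))\leq e(j)+\dots+e(j+n-1).
\end{equation}
For $n=2$ the left side is at least $2e(j)$, by convexity. Hence $e(j)\leq e(j+1)$. Now take $j=1-n$ in \eqref{chain} and use \eqref{far}. We get $nN(a-b)-C\leq ne(0)$ for all $n$, so $e(0)=N(a-b)$.

It follows that $t\mapsto x+\sigma(a+tb)$ is a ray at constant distance from $t\mapsto x+\sigma(tb)$. This proves the second formula.
\end{proof}

\begin{definition}
A \emph{chart over} $g\in G$ is an isometric embedding $\iota:(\fa,N)\to X$ at bounded distance from $f\circ F_g$.
\end{definition}

For a chart $\iota$ over $g$, uniqueness of asymptotic rays gives
\begin{equation}\label{inchart}
\iota(c)+(gw\sigma_0)a=\iota(c+wa)\qquad(c\in\fa,\ w\in W,\ a\in\fa^+).
\end{equation}
Moreover, $\iota\circ w$ is a chart over $gw$, and $\iota(c+\cdot)$ is a chart over $g\exp(c)$.

\begin{lemma}\label{exist}
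For all $x\in X$ and $\sigma\in\Delta$ there is a chart $\iota$ over some $g$ such that $\iota(0)=x$, $g\sigma_0=\sigma$ and $d(x,f(go))\leq C$.
\end{lemma}

\begin{proof}
Let $b\in\fa^+$ be regular, and extend the ray $t\mapsto x+\sigma(tb)$ to a line $\ell$. By Lemma \ref{rays}(4), $\ell(t)$ is within $C$ of $f(F_g(tb))$ for some $g$ with $g\sigma_0=\sigma$ and all $t$. Put $\iota(a)=\ell(-t)+\sigma(a+tb)$, where $t$ is so large that $a+tb\in\fa^+$. By Lemma \ref{sector} this does not depend on $t$ and is isometric in $a$. By Lemma \ref{rays}(2) it is within $C$ of $f(F_g(a))$.
\end{proof}

\section{Strong rigidity}

In subsection 4.1 we show that a generic singular parallel set in $X$ has as many isometries as its counterpart in $S$. In subsection 4.2 we move a hypothetical branch point into such a parallel set, where it turns out to be fixed by an isometry which is unipotent at infinity. This is impossible, so every point of $X$ has a geodesic symmetry. In subsection 4.3 these symmetries give the map $\Phi$.

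\subsection{Parallel sets}

Fix a simple root $\alpha$, with reflection $s\in W$, and a regular $b\in\fa^+$. Put $v=b+sb$. Then $\alpha(v)=0$, and the other simple roots are positive on $v$. We use the notation $L$, $\Pi$, $U$ of subsection \ref{symm}. Since no factor has rank one, Theorem \ref{known}(3) applies to $v$.

For $g\in G$ and $t\geq0$ define a $1$-Lipschitz map of $X$ by
$$T_g^t(x)=x+g\sigma_0(tv).$$
For $\sigma\in\Pi$ we also have $T_g^t(x)=x+g\sigma(tv)$. So by Lemma \ref{sector},
\begin{equation}\label{commute}
T_g^t(x+g\sigma a)=T_g^t(x)+g\sigma a\qquad(\sigma\in\Pi,\ a\in\fa^+).
\end{equation}

Let $P_g\subset X$ be the union of all lines at bounded distance from $t\mapsto f(F_g(tv))$. Then $P_{\gamma gl}=\gamma P_g$ for $\gamma\in\Gamma_0$ and $l\in L$. A point $x$ lies in $P_g$ exactly when the two rays from $x$ asymptotic to $f(F_g(\pm tv))$ form a line. By Lemma \ref{rays}(3), this is a closed condition on $(g,x)$. On $P_g$ the map $T_g^t$ is the shift along these lines, and hence a bijective isometry.

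The set $P_g$ is invariant under $x\mapsto x+g\sigma a$ for $\sigma\in\Pi$. Indeed, if $\ell$ is one of the lines forming $P_g$, then Lemma \ref{sector} shows that $t\mapsto\ell(t)+g\sigma a$ is a line at constant distance from $\ell$.

\begin{definition}
A \emph{lift} of $l\in L$ to $P_g$ is a bijective isometry $\phi$ of $P_g$ such that
$$\phi(x+g\sigma a)=\phi(x)+gl\sigma a\qquad(x\in P_g,\ \sigma\in\Pi,\ a\in\fa^+).$$
\end{definition}

Products, inverses and limits of lifts are lifts of the corresponding products, inverses and limits. Lifts commute with $T_g^t$. Since $P_g$ is proper, a sequence of lifts which moves one point a bounded amount subconverges to a bijective isometry.

\begin{lemma}\label{lifts}
There is $g\in G$ such that every $l\in L$ has a lift $\phi$ to $P_g$ with
$$d(\phi(x),f(glo))\leq d(x,f(go))+C\qquad\text{for all }x\in P_g.$$
\end{lemma}

\begin{proof}
Take countably many closed balls $B\subset X$ whose interiors form a base. Each set $\{g:P_g\cap B\neq\emptyset\}$ is closed, so its boundary is nowhere dense. If $g$ lies on none of these boundaries, then
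\begin{enumerate}
\item[(i)] whenever $g_k\to g$, every point of $P_g$ is a limit of points of $P_{g_k}$.
\end{enumerate}
By mixing, a residual set of $g$ also satisfies
\begin{enumerate}
\item[(ii)] the set $\{\gamma g\exp(tv):\gamma\in\Gamma_0,\ t\geq0\}$ is dense in $G$.
\end{enumerate}
Choose $g$ with both properties.

Given $l$, choose $h_k=\gamma_kg\exp(t_kv)\to gl$. The map $\phi_k=\gamma_k\circ T_g^{t_k}$ is an isometry from $P_g$ onto $P_{h_k}=P_{h_kl^{-1}}$, and $h_kl^{-1}\to g$. By Lemma \ref{rays}(2),
$$d(\phi_k(x),f(h_ko))\leq d(x,f(go))+C.$$
So a subsequence converges to an isometric embedding $\phi:P_g\to P_g$ which satisfies the required estimate. It is onto by (i). Since $\exp(t_kv)$ fixes $\Pi$ pointwise, \eqref{commute} gives $\phi_k(x+g\sigma a)=\phi_k(x)+h_k\sigma a$. In the limit, $\phi$ is a lift of $l$.
\end{proof}

\subsection{Geodesics do not branch}

\begin{proposition}\label{unique}
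Let $\iota,\iota'$ be charts over $g_0,g_0'$. If $\iota(0)=\iota'(0)$ and $g_0\sigma_0=g_0'\sigma_0$, then $\iota=\iota'$.
\end{proposition}

\begin{proof}
Suppose not, and put $x_0=\iota(0)$. By \eqref{inchart}, $g_0w\sigma_0\neq g_0'w\sigma_0$ for some $w\in W$. Hence there are $w\in W$ and a simple reflection $s$ such that $g_0w\sigma_0=g_0'w\sigma_0$ but $g_0ws\sigma_0\neq g_0'ws\sigma_0$. Composing both charts with $w$, we may assume $w=1$. We use the notation of the previous subsection for this $s$. Put $\sigma_1=s\sigma_0$. Then $g_0'\sigma_1=g_0\sigma_2$, where $\sigma_2=n\sigma_1$ for some $1\neq n\in U$.

For $i\in\{1,2\}$ and $t\geq0$ define
$$\delta_{i,t}(g,x)=d\big((x+g\sigma_0(tb))+g\sigma_i(tb),\ T_g^t(x)\big).$$
Since $b+sb=v$, formula \eqref{inchart} for the two charts shows that all these functions vanish at $(g_0,x_0)$. They are continuous and $\Gamma_0$-invariant. By \eqref{commute} and Lemma \ref{rays}(1),
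\begin{equation}\label{monotone}
\delta_{i,t}\big(g\exp(t'v),T_g^{t'}(x)\big)\leq\delta_{i,t}(g,x)\qquad(t'\geq0).
\end{equation}

\emph{Step 1: moving the branch point.} Let $g$ be given by Lemma \ref{lifts}. By mixing there are $g_k\to g_0$, $t_k\to\infty$ and $\gamma_k\in\Gamma_0$ such that $h_k=\gamma_kg_k\exp(t_kv)\to g$. The geodesics
$$t\mapsto\gamma_kT_{g_k}^{t_k+t}(x_0),\qquad t\geq-t_k,$$
stay within a distance independent of $k$ from $f(F_{h_k}(tv))$. So their points $x_k$ at time $0$ subconverge to a point $x\in P_g$. By \eqref{monotone}, $\delta_{i,t}(h_k,x_k)\leq\delta_{i,t}(g_k,x_0)\to0$. Thus all $\delta_{i,t}$ vanish at $(g,x)$. Writing $y_k=x+g\sigma_0(kb)\in P_g$, we get
\begin{equation}\label{fork}
y_k+g\sigma_1(kb)=T_g^k(x)=y_k+g\sigma_2(kb)\qquad(k\geq1).
\end{equation}

\emph{Step 2: a lift of $n$ fixes $x$.} By Lemmas \ref{lifts} and \ref{rays}(2), $\exp(kb)$ has a lift $\psi_k$ such that $d(\psi_k(x),y_k)$ is bounded. Since $\alpha(b)>0$, the elements $n_k=\exp(-kb)\,n\exp(kb)$ tend to $1$. They have lifts $\phi_k$ with $d(\phi_k(x),x)$ bounded. Along a subsequence, $\phi_k$ converges to a lift $\phi$ of $1$. Replacing $\phi_k$ by $\phi_k\phi^{-1}$, we may assume that $\phi_k$ tends to the identity, uniformly on bounded sets.

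Now $\chi_k=\psi_k\phi_k\psi_k^{-1}$ is a lift of $n$. The points $\psi_k^{-1}(y_k)$ form a bounded set, so $d(\chi_k(y_k),y_k)\to0$. By \eqref{fork} and Lemma \ref{rays}(1),
\begin{align*}
d(\chi_k(x),x)&=d\big(\chi_k(T_g^k(x)),T_g^k(x)\big)\\
&=d\big(\chi_k(y_k)+g\sigma_2(kb),\ y_k+g\sigma_2(kb)\big)\leq d(\chi_k(y_k),y_k).
\end{align*}
Hence $\chi_k$ subconverges to a lift $\chi$ of $n$ with $\chi(x)=x$.

\emph{Step 3: the contradiction.} Since $n$ fixes $\sigma_0$, applying $\chi^j$ gives
$$d\big(x+g\sigma_0(tb),x+g\sigma_1(tb)\big)=d\big(x+g\sigma_0(tb),x+gn^j\sigma_1(tb)\big).$$
As $j\to\infty$ we have $n^j\sigma_1\to\sigma_0$, so the right side tends to $0$. Thus the left side vanishes for all $t\geq0$. By Lemma \ref{rays}(2), the rays $F_g(tb)$ and $F_g(t\,sb)$ of $S$ are then asymptotic. This is false, because $sb\neq b$.
\end{proof}

We denote by $\iota_{x,\sigma}$ the chart given by Lemma \ref{exist}, which is now known to be unique.

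\begin{corollary}\label{lines}
If a line $\ell$ satisfies $\ell(t)=x+\sigma(ta)$ for $t\geq0$, then $\ell(t)=\iota_{x,\sigma}(ta)$ for all $t\in\R$. In particular, every ray extends to exactly one line.
\end{corollary}

\begin{proof}
Let $t>0$ and $\iota=\iota_{\ell(-t),\sigma}$. Then $\iota(ta)=x$ by \eqref{inchart}, so $\iota(ta+\cdot)=\iota_{x,\sigma}$ by Proposition \ref{unique}. Evaluate at $-ta$.
\end{proof}

\subsection{Classification}

For $x\in X$, let $s_x$ be the involution of the sphere at infinity which exchanges the two ends of each line through $x$. It is well defined by Corollary \ref{lines}. It is continuous, because a limit of lines through $x$ is again such a line. If $\iota_{x,\sigma}$ is a chart over $g$, then on the closed chamber $\sigma$ the map $s_x$ agrees with the geodesic symmetry of $S$ at $go$. So $s_x$ is a continuous automorphism of the Tits building which sends every simplex to an opposite one.

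By Theorem \ref{known}(4), $s_x$ is induced by an isometry of $S$ of order two. This isometry has a fixed point. It fixes no tangent direction there, since it preserves no simplex at infinity. Hence it is the geodesic symmetry at a unique point, which we call $\Phi(x)$. The map $\Phi:X\to S$ is $\Gamma$-equivariant, because $s_{\gamma x}=\gamma s_x\gamma^{-1}$.

If $\iota_{x,\sigma}$ is a chart over $g$, then $\Phi(x)$ lies on a regular line whose ends belong to $F_g(\fa)$. Therefore
\begin{equation}\label{through}
F_g(\fa)\ \text{is the flat through }\Phi(x)\text{ with }\sigma\text{ in its boundary.}
\end{equation}

\begin{lemma}\label{bounded}
We have $d(\Phi(x),\bar f(x))\leq C$ for all $x\in X$.
\end{lemma}

\begin{proof}
By \eqref{through} and Lemma \ref{exist}, every flat through $p=\Phi(x)$ passes within $C$ of $q=\bar f(x)$. No nonzero vector is tangent to all flats through $p$. By compactness there is $0<\epsilon\leq\pi/2$, depending only on $S$, such that every unit vector at $p$ makes an angle at least $\epsilon$ with one of them. Since $\exp_p$ does not decrease distances, $d(p,q)\sin\epsilon\leq C$.
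\end{proof}

\begin{lemma}\label{affine}
We have $\Phi(x+\sigma a)=\Phi(x)+\sigma a$ for all $x\in X$, $\sigma\in\Delta$ and $a\in\fa^+$.
\end{lemma}

\begin{proof}
Let $\iota=\iota_{x,\sigma}$ be a chart over $g$. By \eqref{through}, applied at each point of the chart, we can write
$$\Phi(\iota(c))=F_g(c+u(c))$$
with $u:\fa\to\fa$. By Lemma \ref{bounded}, $u$ is bounded. We claim that for each root $\alpha$, the number $\alpha(u(c))$ depends only on $\alpha(c)$.

Composing the chart with an element of $W$, we may assume that $\alpha$ is simple. The face $\fa^+\cap\ker\alpha$ spans $\ker\alpha$, so it suffices to compare $y=\iota(c)$ and $y'=\iota(c+h)$ for $h$ in this face. For every $\tau\in\Pi$ we have $y'=y+g\tau h=\iota_{y,g\tau}(h)$. Hence $\iota_{y',g\tau}=\iota_{y,g\tau}(h+\cdot)$, and the two charts determine the same flat of $S$. By \eqref{through}, $\Phi(y')$ lies in the flat through $\Phi(y)$ with $g\tau$ in its boundary. As $\tau$ runs over $\Pi$, these are all the flats containing the hyperplane of $F_g(\fa)$ through $\Phi(y)$ on which $\alpha$ is constant. Their intersection is that hyperplane, which proves the claim.

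Lemma \ref{hyers} with $\delta=0$ now shows that $u$ is constant, and the formula follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By geodesic completeness and Lemma \ref{rays}(4), every geodesic from $x\in X$ has the form $t\mapsto x+\sigma(ta)$. By Lemma \ref{affine}, $\Phi$ maps it to the Riemannian geodesic $t\mapsto\Phi(x)+\sigma(ta)$, and every Riemannian geodesic from $\Phi(x)$ arises in this way. So $\Phi$ is onto. For $y=x+\sigma a$ we have
$$d(x,y)=N(a)=d_N(\Phi(x),\Phi(y)).$$
Thus $\Phi$ is an isometry onto $(S,d_N)$. We have already seen that it is equivariant and that $N$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A finitely generated group quasi-isometric to $S$ acts geometrically on $S$ \cite{KL}, which gives (1). In (2), the universal cover is a proper Busemann space by \cite{AB}. It is geodesically complete because it is a topological manifold, see \cite{FG1}. The equivariant isometry given by the Main Theorem descends to the quotients.
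\end{proof}

\section{Affine equivalence}

We now prove Theorem \ref{example}, independently of the previous sections. Weighted $L^2$ products of the same factors all have the same geodesics. We use analytic continuation to let the two weights have disjoint interiors of support, with opposite signs of curvature.

For a complex parameter $s$ with $|s|\leq2$ and for $z$ near $0\in\mathbb C^2$, consider
$$g_s=\frac{dz_1^2+dz_2^2}{(1+s(z_1^2+z_2^2))^2}.$$
For real $s$, its restriction to $\R^2$ is a chart of the simply connected surface of constant curvature $4s$. Let $\delta_s$ be the distance of that surface. The geodesic equation of $g_s$ has the form $z''=Q(s,z)(z',z')$, with holomorphic coefficients. The next lemma is Whitehead's convexity argument \cite{Wh} with complex coefficients.

\begin{lemma}\label{white}
Let $B\subset\mathbb C^2$ be a sufficiently small closed ball about $0$. For $|s|\leq2$ and $z,w\in B$ there is a solution $c_{s,z,w}:[0,1]\to B$ from $z$ to $w$ which depends holomorphically on $(s,z,w)$. For real data it is real, and it is the unique geodesic of $\delta_s$ from $z$ to $w$.
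\end{lemma}

\begin{proof}
Choose a small $\rho$ such that $|Q(s,z)(\xi,\xi)|\leq|\xi|^2/\rho$ for $|z|\leq\rho$. Along any solution in this ball,
$$(|z|^2)''=2|z'|^2+2\operatorname{Re}\langle z'',z\rangle\geq0.$$
Apply the inverse function theorem to $(s,z(0),z'(0))\mapsto(s,z(0),z(1))$ along the compact set $\{|s|\leq2\}\times\{0\}\times\{0\}$. It gives $\eta>0$ such that, for $B$ small, any $z,w\in B$ are joined by exactly one solution with initial speed at most $\eta$. This solution is holomorphic in the data and stays in the ball of radius $\rho$. By the inequality above, it stays in $B$. For real data it is real, by uniqueness. Finally, if $B$ is small, every geodesic of $\delta_s$ from $z$ to $w$ has initial speed at most $\eta$, so it equals this solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\mathcal H$ be the set of holomorphic maps $\phi:\{|s|<2\}\to B$ which are real for real $s$. By Montel's theorem it is compact for locally uniform convergence. With $I_-=[-1,0]$ and $I_+=[0,1]$, put
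$$d_\pm(\phi,\psi)^2=\int_{I_\pm}\delta_s(\phi(s),\psi(s))^2\,ds.$$
By the identity theorem, $d_-$ and $d_+$ are metrics. They are continuous on the compact space $\mathcal H\times\mathcal H$, so both induce the topology of $\mathcal H$.

For $\phi_0,\phi_1\in\mathcal H$ define $\phi_t(s)=c_{s,\phi_0(s),\phi_1(s)}(t)$. By Lemma \ref{white}, $\phi_t\in\mathcal H$, and $t\mapsto\phi_t$ is a geodesic for both metrics. There are no others. Indeed, let $0<t<1$, and suppose that $\psi$ divides the $d_\pm$-distance from $\phi_0$ to $\phi_1$ in the ratio $t:(1-t)$. For $s\in I_\pm$,
$$\frac{\delta_s(\phi_0(s),\psi(s))^2}{t}+\frac{\delta_s(\psi(s),\phi_1(s))^2}{1-t}\geq\delta_s(\phi_0(s),\phi_1(s))^2,$$
with equality only if $\psi(s)=\phi_t(s)$. The integrals of the two sides agree. So $\psi=\phi_t$ on $I_\pm$, and hence everywhere.

The CAT$(0)$ inequality
$$d(\psi,\phi_t)^2\leq(1-t)\,d(\psi,\phi_0)^2+t\,d(\psi,\phi_1)^2-t(1-t)\,d(\phi_0,\phi_1)^2$$
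holds for the values at each $s\leq0$, with $d=\delta_s$. Integrating over $I_-$ shows that $d_-$ is CAT$(0)$.

Now let $p,x,y$ be nearby points of a round sphere, and let $m,m'$ be the midpoints of $px$ and $py$. On the open hemisphere centered at $p$, the dilation by $2$ from $p$ doubles radial lengths and multiplies tangential lengths by less than $2$. Applying it to the segment $mm'$ gives $d(x,y)\leq2d(m,m')$. The inequality is strict unless $p,x,y$ lie on a great circle. Integrating over $I_+$, we see that any three elements of $\mathcal H$ whose values at $s=1$ are not on a great circle violate Busemann convexity for $d_+$.

Every neighborhood of a point $\phi\in\mathcal H$ contains such a triple. Indeed, for small $\epsilon>0$ it contains the maps $(1-\epsilon)\phi+\epsilon z$ with $z\in B\cap\R^2$, and their values at $s=1$ fill a disc.
\end{proof}

\end{document}
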